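\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\Sp}{\operatorname{Sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\begin{document}

\title[Groups with at most $3$ characters with the same degree]{The Monster bound for groups with at most $3$ irreducible characters with the same degree}
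\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Brauer's Problem 1, Character degrees}
\subjclass[2020]{Primary 20C15}

\begin{abstract}
Moret\'o conjectured that the Monster $M$ is the largest finite group with at most $3$ irreducible characters of each degree. We show that such a group $G$ has at most two non-abelian composition factors. If it has at most one, for instance if it is perfect, we prove the sharp bound $|G/\Phi(G)|\leq |M|$. If it has two, we prove the conjecture when the solvable radical is abelian. We also classify the solvable groups with this property. The largest has order $2352$.
\end{abstract}

\maketitle

\section{Introduction}

The complex group algebra of a finite group $G$ is determined by the degrees of its irreducible characters, counted with multiplicities. Brauer's Problem 1 \cite{Brauer} asks which multisets of degrees occur. One of the few general restrictions known concerns the largest multiplicity,
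$$m(G)=\max_{d}|\{\chi\in\Irr(G)\mid \chi(1)=d\}|.$$
By work of Moret\'o \cite{Moreto} and Craven \cite{Craven}, $|G|$ is bounded in terms of $m(G)$.

These proofs do not identify the extremal groups. Only the trivial group has $m(G)=1$. Mart\'inez Madrid \cite{MM} classified the groups with $m(G)=2$, and found that the largest is the Baby Monster $B$. The next case is the following conjecture of Moret\'o, which is Conjecture B of \cite{MM}. The Monster $M$ satisfies $m(M)=3$ and $|M|>8\cdot 10^{53}$.

\begin{con}
If $m(G)=3$, then $|G|\leq |M|$.
\end{con}

We are not aware of earlier progress on it, apart from Craven's result on alternating groups \cite{Craven2}, which we will use. We write $F(G)$, $\Phi(G)$ and $R(G)$ for the Fitting subgroup, the Frattini subgroup and the solvable radical. Recall that $F(G)'\leq\Phi(G)$. Our main result is the following.

\begin{thmA}
Let $G\not\cong M$ be a finite group with $m(G)\leq 3$. Then $G$ has at most two non-abelian composition factors, and at most one if it is perfect.
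\begin{itemize}
\item[(i)] If $G$ has at most one, then $|G:F(G)'|<|M|$.
\item[(ii)] If $G$ has two, then $|G:R(G)'|<|M|$.
\end{itemize}
\end{thmA}

In particular, the conjecture holds for perfect groups with trivial Frattini subgroup, and for all groups with abelian solvable radical. We do not prove the whole conjecture, because we do not control $F(G)'$ in (i), when $G$ is non-solvable, or $R(G)'$ in (ii). Theorem A will follow from a more precise statement.

\begin{thmB}
Let $G$ be a non-solvable finite group with $m(G)\leq 3$. Then one of the following holds.
\begin{itemize}
\item[(i)] $G$ is quasisimple and $G/Z(G)$ is $B$ or $M$.
\item[(ii)] $G$ has a unique non-abelian composition factor and $|G:F(G)|<4\cdot 10^{26}$.
\item[(iii)] $G$ is not perfect, it has exactly two non-abelian composition factors, they are not isomorphic, and $|G:R(G)|<4\cdot 10^{28}$.
\end{itemize}
\end{thmB}

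Case (iii) is impossible when $m(G)=2$, but it occurs when $m(G)=3$ (see Example \ref{example}). For solvable groups we have a complete answer. We write $2O$ for the binary octahedral group.

\begin{thmC}
A solvable group $G\neq 1$ has $m(G)\leq 3$ if and only if it is one of the following.
\begin{itemize}
\item[(a)] $C_2$, $C_3$, $\Sigma_3$, $D_{10}$, $D_{14}$, or the Frobenius group $C_7\rtimes C_3$.
\item[(b)] $A_4$, $\Sigma_4$, $\SL(2,3)$, $\GL(2,3)$, $2O$ or $\AGaL(1,8)$.
\item[(c)] A group $V\rtimes\SL(2,3)$, where $V=(C_n)^2$ with $n\in\{3,5,7,9\}$, the involution of $\SL(2,3)$ inverts $V$, and its elements of order $3$ fix at most $3$ elements of $V$.
\item[(d)] A group with $G/O_3(G)'\cong\AGL(2,3)$ and $|O_3(G)'|\leq 3$.
\item[(e)] A Frobenius group $(C_7)^2\rtimes 2O$.
\end{itemize}
In particular $|G|\leq 2352$, with equality in case (e).
\end{thmC}

The proof has four steps.
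\begin{itemize}
\item \underline{First step:} Prove Theorem C.
\item \underline{Second step:} Show that the non-abelian chief factors are simple, and bound them.
\item \underline{Third step:} Bound $|G:F(G)|$ when there is a unique non-abelian composition factor.
\item \underline{Fourth step:} Study the groups with several non-abelian composition factors.
\end{itemize}

The classification in \cite{MM} examines the possible extensions one at a time with a computer. We instead apply Theorem C to inertia quotients. We use the classification of finite simple groups, but no computer calculations beyond those in the results that we cite.

\section{Structure of groups with $m(G)\leq 3$}

Let $\CC$ be the class of finite groups with $m(G)\leq 3$. It is closed under quotients, and $|G:G'|\leq 3$ for $G\in\CC$. Every non-trivial group has $m(G)\geq 2$ by Theorem 2.3 of \cite{MM}. Hence no direct product of two non-trivial groups lies in $\CC$.

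The two lemmas below are versions of the two methods in Section 4.2 of \cite{MM}. We call a finite $Y$-set \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] Every point stabilizer lies in $\CC$.
\item[(A2)] Two different orbits never have isomorphic non-trivial stabilizers.
\item[(A3)] There are at most three regular orbits.
\end{itemize}

\begin{lem}\label{adm}
Let $N\trianglelefteq G\in\CC$. Let $\Omega\subseteq\Irr(N)$ be a $G$-invariant set of characters of the same degree, each of which extends to its inertia group. Then $\Omega$ is an admissible $G/N$-set.
\end{lem}
\begin{proof}
Put $Y=G/N$. By Gallagher's theorem and the Clifford correspondence, the characters of $G$ over $\theta\in\Omega$ have degrees $\theta(1)|Y:Y_\theta|\psi(1)$, one for each $\psi\in\Irr(Y_\theta)$. Different orbits give different characters, and $m(Y_\theta)\geq 2$ if $Y_\theta\neq 1$.
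\end{proof}

The extension hypothesis holds if $N$ is abelian and complemented. It also holds if each Sylow subgroup of $G/N$ is cyclic or has order prime to $|N|$. See Problem 6.18 and Corollaries 8.16, 11.22 and 11.31 of \cite{Isaacs}.

\begin{lem}\label{ab}
Let $V$ be an abelian normal subgroup of $G$. Suppose that each degree occurs at most three times among the irreducible characters whose kernel does not contain $V$. Then $|V|\leq 5|G:V|$.
\end{lem}
\begin{proof}
Put $x=|G:V|$. All degrees divide $x$ by It\^o's theorem. Therefore $(|V|-1)x\leq 3\sum_{d\mid x}d^2<3\zeta(2)x^2<5x^2$.
\end{proof}

\section{The solvable case}

We first check that the groups in Theorem C lie in $\CC$. This is well known for (a) and (b). Writing multiplicities as exponents, the degrees of $\SL(2,3)$ are $1^3,2^3,3$, and those of $\GL(2,3)$ and $2O$ are $1^2,2^3,3^2,4$.

In (c), the remaining degrees are $8^3$ for $n=3$, $24$ for $n=5$, $24^2$ for $n=7$, and $8^3,24^3$ for $n=9$. All four cases occur, because $\SL(2,3)$ embeds in $\SL(2,\mathbb{Z}/n\mathbb{Z})$. In (e), the remaining degree is $48$. In (d), the remaining degrees of $\AGL(2,3)$ are $8^2,16$. If $O_3(G)$ is non-abelian, its two non-linear characters form an orbit with stabilizer $\SL(2,3)$, which contributes $6^3,12^3,18$.

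\begin{proof}[Proof of Theorem C]
Let $1\neq G\in\CC$ be solvable. We use induction on $|G|$, and we may assume that $G$ is non-abelian. Let $V$ be the last non-trivial term of the derived series. Then $H=G/V$ is in the list.

If $H$ is abelian, it has order $r\in\{2,3\}$ and $V=[V,G]$. So $G$ is a Frobenius group with $(|V|-1)/r\leq 3$ characters of degree $r$. This gives $\Sigma_3$, $D_{10}$, $D_{14}$, $A_4$ and $C_7\rtimes C_3$.

Otherwise, let $N$ be the term of the derived series with $N'=V$. By the list, $N/V$ is an abelian $p$-group for some prime $p$.

\smallskip
\underline{Case 1: $H\in\{\Sigma_3,D_{10},D_{14},C_7\rtimes C_3\}$.} The $H$-set $\Irr(V)$ is admissible. The cyclic group $N/V$ fixes no non-principal character of $V$, since such a character would extend to $N$. Let $t$ generate a Frobenius complement of $H$, of order $r$, and let $C=C_{\Irr(V)}(t)$. Then $|V|=|C|^r$ by Theorem 2.7(a) of \cite{KMS}. The non-principal members of $C$ have stabilizer $\langle t\rangle$ and lie in different orbits. So $|C|=2$ by (A2). Hence $p$ divides $2^r-1$, and $G$ is $\Sigma_4$ or $\AGaL(1,8)$.

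\smallskip
\underline{Case 2: $H\in\{\SL(2,3),\GL(2,3),2O\}$.} Let $z$ be the central involution of $H$. Since $V=[V,z]$, the group $V$ has odd order, $z$ inverts it, and $G=V\rtimes H$. Also $|V|$ is a square, since the faithful irreducible modules of $Q_8$ in odd characteristic have dimension $2$.

If $H$ is $\SL(2,3)$ or $2O$, its subgroups not containing $z$ have order $1$ or $3$. By admissibility,
$$|V|=1+a|H|+b|H|/3,\qquad 0\leq a\leq 3,\quad 0\leq b\leq 1,$$
and an element of order $3$ has $1+2b$ fixed points. For $2O$ the only solution is $|V|=49$ with $b=0$, which gives (e). For $\SL(2,3)$ we get $|V|\in\{9,25,49,81\}$. The group $(C_3)^4$ is excluded, since an automorphism of order $3$ fixes at least $9$ of its elements. This gives (c).

If $H=\GL(2,3)$, the subgroups not containing $z$ are $1$, $C_2$, $C_3$ and $\Sigma_3$. A non-central involution $t$ fixes two points in an orbit with stabilizer $C_2$ or $\Sigma_3$. So $|C_V(t)|\leq 5$. As $t$ is conjugate to $tz$, we have $|V|=|C_V(t)|^2\in\{9,25\}$. An element of order $8$ has trace $\pm\sqrt{-2}$ on $V$, which excludes $25$. Thus $G=\AGL(2,3)$.

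\smallskip
\underline{Case 3: $H$ is any other group in the list, and $N$ is not a $p$-group.} By the Frattini argument, $G$ has a quotient $V_0\rtimes H$, where $V_0$ is an irreducible module of characteristic different from $p$ on which $N/V$ has no non-zero fixed point. The module $W=\Irr(V_0)$ is admissible, and $|W|\leq 5|H|$. We show that this is impossible.

If $H$ is $A_4$ or $\Sigma_4$, then $W$ is the sum of three one-dimensional eigenspaces for $N/V$. For $\Sigma_4$, an eigenvector has a stabilizer of order $4$, against (A1). For $A_4$, a subgroup of order $3$ fixes a vector $v\neq 0$, and the orbits of $v$ and $-v$ violate (A2). If $H=\AGaL(1,8)$, then $|W|\geq 3^7>5|H|$.

Let $H$ be as in (c), (d) or (e), and put $P=F(H)$. Suppose first that $P$ is abelian. Then $\dim W$ is a multiple of the length of an $H$-orbit on $\Irr(P)\setminus\{1\}$, which is $8$, $24$ or $48$. This forces $|W|=2^8$ and $p=3$. The cubes in $P$ act trivially, so we may assume that $|P|=9$. Then exactly $12$ non-zero vectors are fixed by a subgroup of order $3$ of $P$. If instead $P$ is extraspecial, then it has exponent $3$ and $6$ divides $\dim W$. So $|W|$ is $2^6$ or $2^{12}$, and the number of such vectors is positive and at most $12\cdot 15=180$.

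In both situations, the stabilizer $T$ of such a vector has a normal subgroup $T\cap P$ of order $3$, and $T/(T\cap P)$ embeds in a Borel subgroup of $\GL(2,3)$. By induction, $T$ is $C_3$ or $\Sigma_3$. So the orbit has length at least $36$ in the first situation and at least $216$ in the second, a contradiction.

\smallskip
\underline{Case 4: $H$ is any other group in the list, and $N$ is a $p$-group.} Note that $N/V$ is not cyclic, so $H$ is not a group of order $1296$ from (d).

If $H$ is $A_4$ or $\Sigma_4$, then $|N:N'|=4$ and $N$ has maximal class. It admits an automorphism of order $3$, so $N=Q_8$. Hence $G$ is $\SL(2,3)$, $\GL(2,3)$ or $2O$.

Suppose that $H$ is $\AGaL(1,8)$, or is as in (c) or (e). We seek a contradiction, so we may assume that $V$ is minimal normal. Then $V\leq Z(N)$ and $V$ is a quotient of $\Lambda^2(N/V)$. For $\AGaL(1,8)$ this gives $|N|=64$, and $N$ has $14$ characters of degree $2$. But an admissible $(C_7\rtimes C_3)$-set without regular orbits has at most $8$ points.

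In (c) and (e) we get $|V|=p$, and $Y=G/N$ acts on $V$ through $Y/Y'$. Take $1\neq\mu\in\Irr(V)$. Some Galois conjugate of $\mu$ is not $Y$-conjugate to $\mu$, namely $\mu^{-1}$ in (c) and $\mu^2$ in (e). The number of characters of $N$ over $\mu$ is odd, so the involution of $Y$ fixes one of them. This character and its corresponding Galois conjugate violate (A2).

Finally, let $H=\AGL(2,3)$. To obtain (d) it suffices to show that $\gamma_3(N)=1$. Otherwise we may assume that $N$ has class $3$. Put $E=N/N'$. Then $N/\gamma_3(N)$ has order $27$ and exponent $3$, and $\gamma_3(N)\cong E\otimes\det$ as a $\GL(2,3)$-module. For $x,y\in N$ we have
$$1=[x^3,y]=[x,y]^3[x,y,x]^3=[x,y]^3,$$
so $N'$ is elementary abelian. Therefore $x\mapsto x^3$ induces an equivariant map $E\to E\otimes\det$. The stabilizer of a vector of $E$ fixes no non-zero vector of $E\otimes\det$. Hence $N$ has exponent $3$. But a $2$-generator group of exponent $3$ has order at most $27$, a contradiction.
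\end{proof}

The non-trivial supersolvable groups in $\CC$ are thus the groups in (a). All their Sylow subgroups are cyclic.

\section{The non-abelian composition factors}

We use the following facts about a non-abelian simple group $S$ and a group $A$ with $S\leq A\leq\Aut(S)$.
\begin{itemize}
\item Some non-principal $\alpha\in\Irr(S)$ extends to $\Aut(S)$ (Theorems 2--4 of \cite{BCLP}).
\item If $A\neq S$, then $A$ has a non-trivial orbit on $\Irr(S)$. This follows from Theorem C of \cite{FS} and Brauer's permutation lemma.
\item If each $\chi_i\in\Irr(S)$ extends to its inertia group in $A$, then $\chi_1\times\cdots\times\chi_k$ extends to its inertia group in $A\wr\Sigma_k$ (see Lemma 1.3 of \cite{Mattarei}).
\item Unipotent characters extend to their inertia groups in $\Aut(S)$, and only graph automorphisms of types $D_{2d}$, $B_2$, $G_2$ and $F_4$ can move them. In type $D_4$ there is an orbit of length $3$ on which triality acts transitively. In type $F_4$ the cuspidal ones are fixed. See Theorems 2.4 and 2.5 of \cite{Malle}.
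\end{itemize}

\begin{thm}\label{chief}
Every non-abelian chief factor of a group $G\in\CC$ is a simple group $S$. If $A$ is the group of automorphisms that $G$ induces on $S$, then $A/S$ is trivial or appears in Theorem C(a).
\end{thm}
\begin{proof}
We may assume that the factor is a minimal normal subgroup $N=S_1\times\cdots\times S_k$ with $C_G(N)=1$. Put $S=S_1$, $A=N_G(S)/C_G(S)$ and $Y=G/N$. Then $G$ embeds in $A\wr\Sigma_k$.

The stabilizer in $Y$ of $\alpha\times 1\times\cdots\times 1$ maps onto $A/S$, so $A/S\in\CC$. The group $\Out(S)$ is supersolvable unless $S=O_8^+(q)$ with $q$ odd, when it is the product of $\Sigma_4$ and a cyclic group. So the only possibilities for $A/S$ to exclude are $A_4$ and $\Sigma_4$. In those cases, take a unipotent character $\chi$ in an $A$-orbit of length $3$. The stabilizer of $\chi\times 1\times\cdots\times 1$ maps onto $(C_2)^2$ or $D_8$, against (A1). Thus $A/S$ is as stated, and every character of $N$ extends to its inertia group.

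Suppose that $k\geq 2$. If $A=S$, choose $\chi\neq\psi$ in $\Irr(S)$ of the same degree. Then $\chi\times\cdots\times\chi$ and $\psi\times\cdots\times\psi$ violate (A2). So $A\neq S$, and $A$ has a non-trivial orbit $O$ on $\Irr(S)$.

Let $\Delta$ be a set of two indices. Its setwise stabilizer $Y_\Delta$ is the stabilizer of the character with components $\alpha$ on $\Delta$ and $1$ elsewhere. Hence $Y_\Delta\in\CC$. The characters with components in $O$ on $\Delta$ and $1$ elsewhere form a $Y_\Delta$-set $O\times O$. It is admissible, because any element of $Y$ that takes one of its points to another lies in $Y_\Delta$.

We claim that $Y_\Delta$ does not interchange the two indices. Otherwise, let $Z$ be its image in $(A/S)\wr C_2$. Since $Z\in\CC$, its intersection with the base group is $Z'$, which is therefore supersolvable of index $2$. By Theorem C, $Z$ is $C_2$, $\Sigma_3$, $D_{10}$ or $D_{14}$. An involution $t\in Z$ interchanges the coordinates, so it fixes exactly $|O|$ points of $O\times O$. They lie in different orbits, and each has stabilizer $\langle t\rangle$ or $Z$ in $Z$. So $|O|=2$ by (A2). Then $Z$ acts through a $2$-group, and both points have stabilizer $Z$. This contradicts (A2) and proves the claim.

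Hence the permutation group $Y/K$ induced on the $k$ factors has odd order, so it is $C_3$ or $C_7\rtimes C_3$. It follows that $Y$ is solvable and that $Y_\Delta=K$. Since $|O|^2\geq 4$, (A3) gives $K\neq 1$. Theorem C applied to $Y$ now shows that $|K:K'|\in\{4,7,8\}$, whereas $K\in\CC$.
\end{proof}

Consequently, if $G\in\CC$, then the socle of $G/R(G)$ is a product $S_1\times\cdots\times S_l$ of simple normal subgroups, with solvable quotient. The $S_i$ are all the non-abelian composition factors of $G$. For the rest of this section $S$ is one of them, and $A$ is as in Theorem \ref{chief}.

\begin{thm}[Theorem 1.1 of \cite{Craven2}]\label{craven}
The group $A_n$ has two irreducible characters of the same degree that extend to $\Sigma_n$ if $n\geq 11$, and four if $n\geq 21$.
\end{thm}

In particular, $S=A_n$ implies $n\leq 20$.

\begin{lem}\label{perfect}
Suppose that $A=S$, or that $S$ is one of $A_n$ $(n\geq 11)$, $Fi_{24}'$, $F_4(2)$, ${}^2E_6(2)$ and ${}^2F_4(8)$. Then $G$ is perfect and $G/R(G)=S$.
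\end{lem}
\begin{proof}
In each case $S$ has two $A$-invariant characters of the same degree. This is clear if $A=S$, and it is Theorem \ref{craven} for $A_n$. For $Fi_{24}'$, take the two characters that are non-real on elements of order $23$ (see \cite{ATLAS}). For the other three groups, take two cuspidal unipotent characters of the same degree (see Section 13.9 of \cite{Carter}). These characters extend to $A$.

Let $K$ be the last term of the derived series of the preimage of $S$ in $G$. Then $K/R(K)\cong S$. Applying (A2) in $G/R(K)$ gives $G=K$.
\end{proof}

We bound the groups of Lie type by counting Galois conjugates, an idea used in \cite{FS} and \cite{Trefethen}. Let $S$ be of Lie type, other than the Tits group. The image of $A$ modulo inner and diagonal automorphisms lies in $\CC$. So it is $1$, $C_2$, $C_3$ or, in type $D_4$, $\Sigma_3$. Let $c\leq 3$ be the largest order of an abelian section of this image.

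Let $s$ be a regular semisimple element of order $n$ in the simple group of dual type. Let $w$ be the order of the relative Weyl group of its maximal torus. For the groups that we need, the standard tori provide the values in Table \ref{tori}, where $\epsilon=-1$ denotes the twisted type.

\begin{table}[ht]
\caption{Regular semisimple elements}\label{tori}
\small
\begin{tabular}{|l|l|c|}
\hline
Type of $S$ & $n$ & $w$\\ \hline
$L_d^\epsilon(q)$, $\epsilon=1$ or $d$ odd & $(q^d-\epsilon)/((q-\epsilon)(d,q-\epsilon))$ & $d$\\
$U_d(q)$, $d$ even & $(q^{d-1}+1)/(d,q+1)$ & $d-1$\\
$B_d(q)$, $C_d(q)$ & $(q^d+1)/(2,q-1)$ & $2d$\\
$D_d^\epsilon(q)$, $\epsilon=-1$ or $d$ odd & $(q^d-\epsilon)/(4,q^d-\epsilon)$ & $d$\\
$D_d(q)$, $d$ even & $(q^{d-1}-1)/(2,q-1)$ & $2d-2$\\
$G_2(q)$ & $q^2+q+1$ & $6$\\
${}^3D_4(q)$ & $q^4-q^2+1$ & $4$\\
$F_4(q)$ & $q^4-q^2+1$ & $12$\\
$E_6^\epsilon(q)$ & $(q^6+\epsilon q^3+1)/(3,q-\epsilon)$ & $9$\\
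$E_7(q)$ & $(q^7-1)/(2,q-1)$ & $14$\\
$E_8(q)$ & $q^8+q^7-q^5-q^4-q^3+q+1$ & $30$\\
${}^2B_2(q)$ & $q+\sqrt{2q}+1$ & $4$\\
${}^2G_2(q)$ & $q+\sqrt{3q}+1$ & $6$\\
${}^2F_4(q)$ & $q^2+q+1+(q+1)\sqrt{2q}$ & $12$\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{galois}
We have $\varphi(n)\leq 3cw$, where $\varphi$ is Euler's function. If every $A$-orbit on $\Irr(S)$ is Galois stable, then $\varphi(n)\leq cw$.
\end{lem}
\begin{proof}
Consider the rational Lusztig series $\mathcal{E}(s^j)$ of the simply connected group, for $j$ prime to $n$. There are at least $\varphi(n)/w$ of them, and they consist of characters of $S$ by Lemma 4.4 of \cite{NT}. The Galois group permutes them transitively, by the character formula for Deligne--Lusztig characters.

Automorphisms permute the Lusztig series, diagonal automorphisms fix them, and this action commutes with that of the abelian Galois group. So at most $c$ of our series are $A$-conjugate to $\mathcal{E}(s)$. This gives the second inequality. It also shows that a character of $A$ over a member of $\mathcal{E}(s)$ has at least $\varphi(n)/(cw)$ Galois conjugates. Since $A\in\CC$, the first inequality follows.
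\end{proof}

We write $\hat S$ for the full covering group of $S$.

\begin{thm}\label{lie}
Let $S$ be of Lie type.
\begin{itemize}
\item[(i)] Either $|\hat S|<10^{23}$, or $S$ is ${}^2E_6(2)$ or ${}^2F_4(8)$.
\item[(ii)] If every $A$-orbit on $\Irr(S)$ is Galois stable, then $|S|<10^{11}$, or $S$ is $F_4(2)$ or ${}^2E_6(2)$.
\end{itemize}
\end{thm}
\begin{proof}
We have $\varphi(n)>n/5$ for $n<30030$, and $\varphi(n)>n^{2/3}$ for larger $n$. So only the smallest parameters in each row of Table \ref{tori} need to be examined.

(i) The groups with $|\hat S|\geq 10^{23}$ and $\varphi(n)\leq 9w$ are the two in the statement, $U_9(2)$, and those below.
\begin{center}\small
\begin{tabular}{|c|ccccccc|}
\hline
$S$ & $C_6(2)$ & $C_7(2)$ & $B_5(3),C_5(3)$ & $D_8(2)$ & $F_4(3)$ & $E_6(2)$ & $E_7(2)$\\ \hline
$\varphi(n)$ & 48 & 84 & 60 & 126 & 72 & 72 & 126\\
$w$ & 12 & 14 & 10 & 14 & 12 & 9 & 14\\
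$c\leq$ & 1 & 1 & 1 & 2 & 1 & 2 & 1\\ \hline
\end{tabular}
\end{center}
Each column violates Lemma \ref{galois}. For $U_9(2)$ we use instead an element of order $85$, with $w=8$ and $c\leq 2$. Then $\varphi(85)=64>48$.

(ii) The groups with $|S|\geq 10^{11}$ and $\varphi(n)\leq 3w$ are the two in the statement, $C_5(2)$, $D_6(2)$ and $D_4(3)$. For $C_5(2)$ we have $\varphi(n)=20$ and $cw=10$. For $D_6(2)$ we have $\varphi(n)=30$ and $cw\leq 20$.

For $D_4(3)$, the hypothesis implies that an element $x$ of order $13$ is taken to $x^5$ by a $2$-element of $\Aut(S)$. After conjugating, we may assume that this automorphism is induced by a similarity of the natural module, so it preserves eigenvalues. The non-trivial eigenvalues of $x$ form a set $\{\xi^{\pm1},\xi^{\pm3},\xi^{\pm9}\}$. This set is not closed under fifth powers, a contradiction.
\end{proof}

\section{Groups with a unique non-abelian composition factor}

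In this section we prove the following result.

\begin{thm}\label{one}
Suppose that $G\in\CC$ has a unique non-abelian composition factor $S$. If $S$ is $B$ or $M$, then $G$ is quasisimple. Otherwise $|G:F(G)|<4\cdot 10^{26}$.
\end{thm}

Suppose first that $S$ is $B$ or $M$. Then $G$ is perfect by Lemma \ref{perfect}. If it is not quasisimple, then some quotient of $G$ is an extension of a non-trivial irreducible module by a covering group of $S$. By \cite{Jansen}, such a module has at least $2^{4370}$ elements. This contradicts Lemma \ref{ab}.

From now on $S\notin\{B,M\}$. Since $F(G/\Phi(G))=F(G)/\Phi(G)$, we may assume that $\Phi(G)=1$. By Gasch\"utz's theorem, $G=F(G)\rtimes H$ and $V=\Irr(F(G))$ is a faithful completely reducible $H$-module, possibly of mixed characteristic. We must bound $|H|$.

Let $L$ be the last term of the derived series of $H$. Every normal subgroup of $H$ not containing $L$ is solvable, and so is every proper normal subgroup of $L$. Lemma \ref{ab} and Theorem C give
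\begin{equation}\label{basic}
|V|\leq 5|H|,\qquad |H:L|\leq 2352.
\end{equation}
Since $V$ is admissible, Theorem C also gives our main tool:
\begin{equation}\label{tool}
\text{if $v\in V$ and $L_v$ is solvable, then $|H_v|\leq 2352$.}
\end{equation}

Decompose $V$ into irreducible summands. For each summand $U$ on which $L$ acts non-trivially, choose a system of imprimitivity $U=W_1\oplus\cdots\oplus W_k$ with $k\geq 1$ as large as possible. Let $X$ be the transitive permutation group that $H$ induces on the $W_j$. Let $J$ be the primitive linear group induced on $W=W_1$ by its stabilizer. The characters of $\Irr(W)\rtimes J$ lying over non-zero elements of $W$ give distinct characters of $G$, with degrees multiplied by $k$. So Lemma \ref{ab} yields
\begin{equation}\label{local}
|U|\leq 5|H:C_H(U)|,\qquad |W|\leq 5|J|.
\end{equation}

\begin{note}\label{prim}
We recall the standard structure of a primitive linear group $J$ in characteristic $p$. A maximal abelian normal subgroup $Z$ is cyclic and spans a field $\F_q$. The group $C=C_J(Z)$ has index at most $\log_p q$. For $E=F(C)$, the quotient $E/Z$ is a completely reducible $J$-module and a sum of non-degenerate symplectic spaces. Write $|E:Z|=e^2$ with $e=\prod r^{a_r}$. Each prime $r$ dividing $e$ divides $q-1$, and $e$ divides $\dim_{\F_q}W$.

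The kernel of $C$ on $E/Z$ is $EC_C(E)$. Thus, if $J$ has no component, then $C/E$ embeds in $\prod\Sp(2a_r,r)$. In any case $R(C)/E$ acts faithfully on $E/Z$, so it has order at most $e^{9/2}$ by the P\'alfy--Wolf theorem (Theorem 3.5 of \cite{MW}). Hence $|R(J)|\leq q^2e^{13/2}$.

It follows that \emph{if $J$ has a unique non-abelian composition factor $A_t$ with $t\geq 12$, then $|W|>9|R(J)|$}. Indeed, if $J$ has a component, then its non-trivial representations have degree at least $10$ (Proposition 5.3.7 of \cite{KL}), so $|W|\geq q^{10e}$. Otherwise $A_{12}$ is a section of some $\Sp(2a_r,r)$. Comparing orders gives $e\geq 32$, and we have $q\geq 3$ and $|W|\geq q^e$.
\end{note}

\subsection{The imprimitive case}
Assume that $X$ is non-solvable for some $U$. Choose an $L$-orbit on the $W_j$, and maximal blocks for $L$ on this orbit. Summing over the blocks gives subspaces $U_1,\ldots,U_n$, each a sum of $k'$ of the $W_j$. The group $L$ permutes them as a primitive group $X_0$, with solvable kernel. Note that $n$ divides $k$.

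\begin{lem}
If $X_0$ is not $A_n$ with $n\geq 9$, then $|H|<10^{26}$.
\end{lem}
\begin{proof}
We claim that some subset $\Delta$ of $\{1,\ldots,n\}$ has a solvable stabilizer in $X_0$. By \cite{Seress}, a primitive group not containing $A_n$ has a subset with trivial stabilizer, apart from $43$ listed groups of degree at most $32$. Each non-solvable group in that list other than $M_{24}$ has four points with a solvable pointwise stabilizer. So does $A_n$ for $n\leq 8$, and in these cases we take $\Delta$ to be the set of those points. In $M_{24}$, some set of size $8$ has a stabilizer of order $384$ (see Chapter 10 of \cite{CS}). The claim follows. Taking complements, we may assume that $s=|\Delta|\leq n/2$.

For each $i\in\Delta$, choose a non-zero vector in one of the $W_j$ contained in $U_i$. Let $v$ be their sum. Then $L_v$ is solvable. Let $\nu$ be the length of the $X$-orbit of the support of $v$, and put $w=|W|$. Since $U$ is irreducible, $w\geq 3$. By \eqref{basic} and \eqref{tool},
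\begin{equation}\label{sparse}
w^k\leq 5|H|\leq 11760\,\nu\,(w-1)^s.
\end{equation}

If $k\leq 32$, then $\nu\leq\binom{32}{16}$ and $w^s\leq w^{k-s}\leq 11760\,\nu$. Hence $|H|\leq 2352\cdot 11760\,\nu^2<2\cdot 10^{25}$.

If $k\geq 33$ and $k\neq n$, then $s\leq k/4$. So $\nu\leq\binom ks\leq 2^{0.82k}$ and $w^k/(w-1)^s\geq 2^{1.33k}$. This contradicts \eqref{sparse}.

If $k=n\geq 33$, then $X$ is primitive. By Theorem 1.1 of \cite{Maroti}, either $|X|<k^{1+\lfloor\log_2k\rfloor}$, or $X$ is $A_t$ or $\Sigma_t$ acting on subsets of a fixed size. The same inequality holds in the second case, because $t\leq 20$, $k\geq\binom t2$, and $X=A_t$ if $t\geq 11$. Now \eqref{sparse} gives
$$\left(\frac{w^2}{w-1}\right)^{k/2}<11760\,k^{1+\lfloor\log_2k\rfloor}.$$
Thus $k\leq 42$ and $w\leq 5$, and $|H|\leq 2352\cdot 42^6\cdot 4^{21}<10^{26}$.
\end{proof}

\begin{lem}
If $X_0=A_n$ with $n\geq 9$, then $|H|<10^{24}$.
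\end{lem}
\begin{proof}
Here $S=A_n$. So $n\leq 20$, and $H=L$ if $n\geq 11$. Let $J_1$ be the group induced on $U_1$ by its stabilizer in $L$, and put $u=|U_1|$.

We first show that $J_1$ is non-solvable. Suppose otherwise. For a set $\Gamma$ of at least five indices, let $L(\Gamma)$ be the last derived term of the subgroup of $L$ stabilizing every $U_i$ with $i\notin\Gamma$. It acts trivially on those $U_i$ and induces the alternating group on $\Gamma$. Choose $x\in L(\{1,2,4,5,6\})$ with $U_1x=U_2$, and $y\in L(\{1,3,7,8,9\})$ with $U_1y=U_3$. As permutations of the disjoint union of the $U_i$, their supports meet exactly in $U_1$. By the classical commutator calculation, $[x,y]$ cyclically permutes $a,ax,ay$ for each $a\in U_1$, and fixes the other $U_i$ pointwise.

Let $v$ be the sum of $a+ax+ay$, with $a\neq 0$, and of one non-zero vector from each $U_i$ with $4\leq i\leq n-6$. Let $\Gamma$ consist of the last six indices. Then $L_v$ preserves $\Gamma$, and it contains $L(\Gamma)$ and $[x,y]$. The image $T$ of $H_v$ in $\Aut(S)=\Sigma_n$ also preserves $\Gamma$, because either $H=L$, or $n\leq 10$ and $\Gamma$ is the only orbit of $L_v$ of length $6$. So $T$ maps onto $\Sigma_6$, or it is the direct product of $A_6$ and a non-trivial group. As $m(\Sigma_6)=4$, both contradict (A1). Hence $J_1$ has the composition factor $A_{n-1}$.

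Next we find a vector $v\in U_1\oplus\cdots\oplus U_{n-4}$, with all components non-zero, such that $L_v$ is solvable. Suppose that $J_1$ has at least $(n-4)/4$ orbits on non-zero vectors. Transport them to the other $U_i$ by $L$, and choose the components so that each orbit is used at most four times. Then the orbits of $L_v$ on the indices have length at most $4$, so $L_v$ is solvable. Now suppose that $J_1$ has fewer orbits.

If $n\leq 12$, then $J_1$ is transitive on non-zero vectors. By Hering's classification (Appendix 1 of \cite{Liebeck}), $n=9$, $u=16$ and $J_1=\GL(4,2)$. So $L$ acts on $U_1\oplus\cdots\oplus U_9$ as $A_9$. A non-solvable stabilizer contains one of the six subgroups of order $5$ supported on the first five indices. Each of them fixes only $15$ of the $15^5$ candidates, so $v$ exists.

If $n\geq 13$, then $H=L$ and $k=nk'$. Also $k'\leq 3$, since vectors with supports of different sizes lie in different orbits. Hence $A_{n-1}$ is the unique non-abelian composition factor of $J$. By \eqref{local},
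$$|W|^{nk'}\leq 5|A_n|\,(k'!)^n\,|R(J)|^{nk'}.$$
As $5|A_n|<9^n$, this gives $|W|<9|R(J)|$, against Note \ref{prim}.

Thus $v$ exists. By \eqref{basic} and \eqref{tool},
$$u^n\leq 5|H|\leq 11760\,|H:L|\binom n4u^{n-4}.$$
If $n\geq 11$, then $u\leq 86$. This is impossible, since $|A_{10}|$ then does not divide $|\GL(U_1)|$. So $n\leq 10$ and $u\leq 276$, and $|H|\leq 2352^2\cdot 210\cdot 276^6<10^{24}$.
\end{proof}

\subsection{The remaining case}
Assume now that $X$ is solvable for every $U$. Then $L$ stabilizes all the $W_j$. So $V$ is the direct sum of $C_V(L)$ and of spaces $W$ on which $L$ induces the last derived term $J^\infty$ of a primitive group $J$ satisfying \eqref{local}. If $J$ has a component, then $J^\infty$ is quasisimple.

If this happens for every $W$, then $L$ is quasisimple. By Theorem \ref{lie} and Lemma \ref{perfect}, either $|L|<10^{23}$, or $H=L$ and $S$ is $Fi_{24}'$, ${}^2E_6(2)$ or ${}^2F_4(8)$. In both cases $|H|<4\cdot 10^{26}$.

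So we may assume that some $J$ has no component. For such a $J$, the group $\prod\Sp(2a_r,r)$ is non-solvable, and Note \ref{prim} and \eqref{local} give
$$q^e\leq 5(q-1)(\log_pq)\,e^2\prod|\Sp(2a_r,r)|.$$
Since every $r$ divides $q-1$, this forces $e\in\{4,8,9,16,32\}$. The closest failures are $(e,q)=(5,11)$, $(5,16)$, $(7,8)$, $(27,4)$, $(12,7)$ and $(64,3)$.

Write $e=r^a$, and let $P$ be the image of $J^\infty$ in $\Sp(2a,r)$. Then $P$ is perfect, $O_r(P)=1$, and
$$|R(J^\infty)|\leq(q-1)e^2|R(P)|.$$

\begin{lem}
If $e=9$, then either $S=U_4(2)$ and $|R(P)|=2$, or $S\in\{A_5,A_6\}$ and $|R(P)|\leq 32$. If $r=2$, then either $R(P)=1$, or $e=32$, $S=A_5$ and $|R(P)|\leq 6^5$.
\end{lem}
\begin{proof}
The first statement holds because the non-solvable maximal subgroups of $U_4(2)$ are $(C_2)^4\rtimes A_5$ and $\Sigma_6$.

Let $r=2$, and let $Q$ be an abelian minimal normal subgroup of $P$. It is an $\ell$-group for an odd prime $\ell$. The space $[E/Z,Q]$ is the orthogonal sum of the non-zero fixed spaces of hyperplanes of $Q$ in it. There are at most $a\leq 5$ of these spaces. If $P$ permutes them non-trivially, then $a=5$ and $P\leq\Sigma_3\wr\Sigma_5$, as required.

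Otherwise the perfect group $P$ centralizes $Q$. It has determinant $1$ on each eigenspace of $Q$ over $\overline{\F}_2$, so the non-trivial eigenspaces have dimension divisible by $\ell$. This forces $\ell=3$ and $\dim[E/Z,Q]=6$. Then $P$ acts on this space through the solvable group $\mathrm{GU}(3,2)$, and hence trivially. This is a contradiction.
\end{proof}

Suppose that $e=4$ and $|W|=81$ for some $W$. Then $S\in\{A_5,A_6\}$, and an element of order $5$ of $\GL(4,3)$ fixes no non-zero vector. So $L_v$ is solvable for $0\neq v\in W$. By \eqref{tool}, $|L|\leq 2352\cdot 80$, and we are done.

In all other cases, the lemma and the inequality $|W|\geq q^e$ give $|R(J^\infty)|\leq|W|^\varepsilon$ whenever $J$ has no component. (If $e=4$ and $q=3$, we use $|W|\geq 3^8$.) Here $\varepsilon$ is read from the first column below that applies to $S$.
\begin{center}\small
\begin{tabular}{|c|cccc|}
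\hline
$S$ is a section of & $\Sp(4,2)$ & $\Sp(6,2)$ & $\Sp(8,2)$ & $\Sp(10,2)$\\ \hline
$\varepsilon$ & $0.72$ & $0.56$ & $0.36$ & $0.22$\\
$|\hat S|\leq$ & $2160$ & $3\cdot 10^6$ & $5\cdot 10^{10}$ & $2.5\cdot 10^{16}$\\ \hline
\end{tabular}
\end{center}
Let $K$ be the subgroup of $R(L)$ that acts trivially on all the $W$ for which $J$ has a component. Then $L/K$ is quasisimple, and $K$ embeds in the product of the remaining groups $R(J^\infty)$. So $|L|\leq|\hat S||V|^\varepsilon$. By \eqref{basic},
$$5|H|\leq\bigl(11760\,|\hat S|\bigr)^{1/(1-\varepsilon)}<3\cdot 10^{26}.$$
This completes the proof of Theorem \ref{one}.

\section{Proof of Theorems A and B}

\begin{thm}\label{two}
Suppose that $G\in\CC$ has $l\geq 2$ non-abelian composition factors. Then $G$ is not perfect, $l=2$, and the two factors are not isomorphic. Moreover, either $|G:R(G)|<4\cdot 10^{26}$, or one factor is $HN$ and $|G:R(G)|<1.3\cdot 10^{14}\,|HN|$.
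\end{thm}
\begin{proof}
We may assume that $R(G)=1$. Let $N=S_1\times\cdots\times S_l$ be the socle, and put $Y=G/N$. By Lemma \ref{perfect}, $G$ induces outer automorphisms on every $S_i$. So $Y\neq 1$, and $Y$ has a non-trivial orbit $O_i$ on $\Irr(S_i)$ for each $i$. By Theorem \ref{chief}, $Y$ is supersolvable, so it appears in Theorem C(a). Thus $G$ is not perfect, and every character of $N$ extends to its inertia group. If $S_i\cong S_j$ with $i\neq j$, then the copies of $\alpha$ on these two factors violate (A2).

We claim that every $Y$-orbit $O$ on $\Irr(S_i)$ is Galois stable. If $O^\sigma\neq O$, then $O$ is regular by (A2). For $j\neq i$, the set $(O\cup O^\sigma)\times O_j$ then has at least four regular orbits, against (A3). The claim follows. By Lemma \ref{perfect} and Theorem \ref{lie}(ii),
\begin{equation}\label{small}
|S_i|<10^{11}\quad\text{or}\quad S_i\in\{Suz,O'N,Fi_{22},HN\}.
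\end{equation}

Suppose that $l\geq 3$. The set $O_1\times O_2\times O_3$ is admissible. Properties (A1)--(A3) give the following bounds.
\begin{center}\small
\begin{tabular}{|l|cccccc|}
\hline
$Y$ & $C_2$ & $C_3$ & $\Sigma_3$ & $D_{10}$ & $D_{14}$ & $C_7\rtimes C_3$\\ \hline
size of an admissible set $\leq$ & 7 & 10 & 24 & 36 & 50 & 71\\
$|O_i|\geq$ & 2 & 3 & 2 & 5 & 7 & 7\\ \hline
\end{tabular}
\end{center}
So $Y=\Sigma_3$. The product of two orbits of length $2$ violates (A2). Hence the three lengths are $2,3,3$, whichever orbits were chosen. Therefore, for two of the factors $S$, we have $A/S\cong\Sigma_3$ and all non-trivial $A$-orbits on $\Irr(S)$ have length $3$.

By \eqref{small}, such an $S$ is $L_3^\epsilon(q)$ with $3\mid q-\epsilon$, or $U_6(2)$, or $O_8^+(2)$. In the first two cases the $A$-orbits are orbits of $A'$, which consists of inner and diagonal automorphisms. By the claim, the series $\mathcal{E}(s)$ is then Galois stable, so $\varphi(n)\leq w$. This is false, since $n\geq 7$ and $w=3$ in the first case, and $n=11$ and $w=5$ in the second. So both factors are $O_8^+(2)$, a contradiction. Hence $l=2$.

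Finally, $|Y|\leq 21$, and $|Y|=2$ if both factors are sporadic. The bounds follow from \eqref{small}, because $|Suz|<|O'N|<5\cdot 10^{11}$ and $|Fi_{22}|<6.5\cdot 10^{13}$.
\end{proof}

Since $|HN|<2.8\cdot 10^{14}$, Theorem B follows from Theorems \ref{one} and \ref{two}.

\begin{proof}[Proof of Theorem A]
The statement on the number of factors is part of Theorem \ref{two}.

(i) If $G$ is solvable or a covering group of $B$, then $|G|<|M|$. The Monster has trivial Schur multiplier. In the other cases, Theorem \ref{one} and Lemma \ref{ab}, applied to $G/F(G)'$, give
$$|G:F(G)'|\leq 5|G:F(G)|^2<8\cdot 10^{53}<|M|.$$

(ii) We may assume that $R=R(G)$ is abelian. If $|G:R|<4\cdot 10^{26}$, we argue as in (i). Otherwise $HN$ is a normal subgroup of $G/R$, and $|R|\leq 5|G:R|<2^{132}$. Non-trivial irreducible modules of $HN$ have dimension at least $132$ by \cite{Jansen}, so $HN$ acts trivially on $R$. Its Schur multiplier is trivial, so $G$ has a normal subgroup $D\cong HN$. Lemma \ref{ab}, applied to $G/D$, gives $|G|\leq 5(1.3\cdot 10^{14})^2|HN|<|M|$.
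\end{proof}

We close by showing that two non-abelian composition factors can occur.

\begin{exmp}\label{example}
Let $G$ be the subgroup of index $2$ in $\Sigma_5\times M_{10}$ that contains neither direct factor. The group $\Sigma_5$ fixes the characters of $A_5$ of degrees $1,4,5$ and interchanges the two of degree $3$. The group $M_{10}$ fixes the characters of $A_6$ of degrees $1,9,10$, and interchanges the two of degree $5$ and the two of degree $8$. By Clifford theory, the degrees of $G$, with multiplicities as exponents, are
$$1^2,\ 4^2,\ 5^2,\ 6,\ 9^2,\ 10^3,\ 16,\ 30^2,\ 36^2,\ 40^3,\ 45^2,\ 48^2,\ 50^3,\ 54,\ 60,\ 64,\ 80.$$
Thus $m(G)=3$.
\end{exmp}

\end{document}
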